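\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\cc{{\bf C}}
\def\kk{{\bf k}}
\def\calc{\mathcal{C}}
\def\calf{\mathcal{F}}
\def\calr{\mathcal{R}}
\def\calt{\mathcal{T}}
\def\calx{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Free subgroups in the solvable filtration]
{Free subgroups in the solvable filtration of string link concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For string links with at least two strands, every successive quotient $\calf_h/\calf_{h+0.5}$, $h\ge 0$, of the Cochran--Orr--Teichner filtration contains a nonabelian free group, with one exception. The exception is $\calf_0/\calf_{0.5}$ on two strands, which is abelian.
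\end{abstract}

\maketitle

Concordance classes of string links with $m$ strands form a group $\calc^m$ under stacking~\cite{LeD}. The solvable filtration of Cochran, Orr and Teichner~\cite{COT}, studied for string links in~\cite{Har}, is a chain of normal subgroups
$$\calc^m\supset \calf^m_0\supset \calf^m_{0.5}\supset \calf^m_1\supset \calf^m_{1.5}\supset\cdots .$$
When $m=1$ all of these groups are abelian. When $m\ge 2$ the group $\calc^m$ is not, and a basic question about the filtration is whether its successive quotients are abelian.

These quotients are known to be large. Harvey~\cite{Har} found a subgroup of $\calf^m_n/\calf^m_{n+1}$ whose abelianization has infinite rank, and Cha~\cite{Cha} obtained further results of this kind using towers of finite covers. Otto~\cite{Ott} used Bing doubling to show that $\calf^m_{n.5}/\calf^m_{n+1}$ is infinite when $m$ is large enough.

Commutativity has been examined at the top of the filtration. Martin~\cite{Mar} proved that string links with vanishing linking numbers form an abelian group modulo $\calf_0^m$, and Martin and Otto~\cite{MarOtt} proved that $\calc^2/\calf^2_0$ is abelian. Otto~\cite{Ott} showed that string links need not commute modulo $\calf^m_1$. For the full group, Kuzbary~\cite{Kuz} showed that killing the pure braids leaves a nonabelian quotient, and Di~Prisa and Framba~\cite{DiPFra} showed that $\calc^2$ is not solvable. To our knowledge, for $m\ge2$ it was not known for any $h\ge0$ whether $\calf^m_h/\calf^m_{h+0.5}$ is abelian. We settle every case.

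\begin{theorem}\label{mainthm}
Let $m\ge 2$ and $n\ge 0$ be integers.
\begin{enumerate}
\item If $(m,n)\ne(2,0)$, then $\calf^m_n/\calf^m_{n.5}$ contains a nonabelian free group.
\item The group $\calf^m_{n.5}/\calf^m_{n+1}$ contains a nonabelian free group.
\item The group $\calf^2_0/\calf^2_{0.5}$ is central in $\calc^2/\calf^2_{0.5}$.
\end{enumerate}
\end{theorem}

In particular, $\calf^m_n/\calf^m_{n+1}$ contains a nonabelian free group for all $m\ge2$ and $n\ge0$. Combined with~\cite{MarOtt}, the theorem also shows that $\calc^2/\calf^2_h$ is solvable exactly when $h\le 0.5$.

Part (1) uses a twisted form of the Gassner representation of string links~\cite{KLW}. That representation is trivial on the string links in part (2). There we count dimensions instead: a linking form bounds from above the amount of torsion homology that can die in a 4--manifold, and triple cup products bound it from below. Both arguments take place in a single finite cover, so that only commutative coefficient rings are needed.

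\section{Review of string links and solvability}

We work in the smooth category. Let $\Sigma$ be the disk with $m$ holes, and let $F=\pi_1(\Sigma)$, the free group on meridians $x_1,\dots,x_m$. The derived series of a group $G$ is written $G^{(n)}$, with $G^{(0)}=G$.

The exterior of a string link $S$ is a homology cobordism $X(S)$ between two copies $\Sigma_0$ and $\Sigma_1$ of $\Sigma$. We use the zero framing to collapse its sides onto $\partial\Sigma$, so that $\partial X(S)=\Sigma_0\cup\Sigma_1$. The inverse $S^{-1}$ is the reflection of $S$. Gluing $\Sigma_0$ to $\Sigma_1$ gives a closed manifold $M(S)$, which contains a copy of $\Sigma$. If the linking numbers of $S$ vanish, then $M(S)$ is zero surgery on the closure of $S$.

\begin{definition}
Let $S$ have vanishing linking numbers. An {\it $n$--solution} for $S$ is a compact connected spin 4--manifold $W$ with boundary $M(S)$ such that:
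\begin{enumerate}
\item $H_1(M(S))\to H_1(W)$ is an isomorphism.
\item $H_2(W)$ has a basis of connected embedded surfaces $L_1,D_1,\dots,L_r,D_r$ with trivial normal bundles. They are disjoint, except that $L_i$ meets $D_i$ transversely in one point.
\item The groups $\pi_1(L_i)$ and $\pi_1(D_i)$ map into $\pi_1(W)^{(n)}$.
\end{enumerate}
It is an {\it $n.5$--solution} if also each $\pi_1(L_i)$ maps into $\pi_1(W)^{(n+1)}$.
\end{definition}

Having an $h$--solution depends only on the concordance class of $S$, and the classes that have one form the normal subgroup $\calf^m_h$; see~\cite{Har, Ott}. For any solution, $H_3(W)\cong H^1(W,\partial W)=0$. Thus $H_*(W,\Sigma)$ is $\zz^{2r}$, concentrated in degree two.

\section{Twisted homology of solutions}\label{coeffsection}

Fix $m\ge2$ and $n\ge0$. We choose a finite 3--group $Q$ which is a quotient of $F$ and has $Q^{(n+1)}=1$, together with an irreducible complex representation $V$ of $Q$.

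If $n=0$, both $Q$ and $V$ are trivial. If $n\ge1$, we arrange that $Q^{(n)}\ne1$. This is possible because $F$ is residually a finite 3--group. Then $Q^{(n)}$ contains a central element of order three, and we choose $V$ so that this element acts nontrivially, necessarily as a scalar. Put $q=|Q|$ and $d=\dim V$. Since $Q^{(n)}\subset Q^{(1)}$ for $n\ge1$, we have $d\ge2$ in that case.

Let $\Gamma=Q\times\zz^2$, and write $t_1,t_2$ for the generators of $\zz^2$. Define $\rho\colon F\to\Gamma$ using the quotient map to $Q$ and the map to $\zz^2$ given by $x_1\mapsto t_1$ and $x_i\mapsto t_2$ for $i\ge2$. Note that $\Gamma^{(n+1)}=1$ and that $\rho(x_i^q)\in\zz^2$.

Let $U$ be a complex representation of $Q$, and let $\chi=(\chi_1,\chi_2)$ be a pair of units in a commutative $\cc$--algebra $A$. We write $U(\chi)$ for the $\Gamma$--module $U\otimes A$ on which $t_i$ acts as $\chi_i$. Its dual is $U^*(\chi^{-1})$. All intersection and linking pairings below are bilinear pairings between homology with coefficients in a module and homology with coefficients in its dual.

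Call $U(\chi)$ {\it generic} if $A$ is a local ring, possibly a field, and $\chi_1,\chi_2$ are algebraically independent over $\cc$ in its residue field. Put $\Lambda=\cc[t_1^{\pm1},t_2^{\pm1}]$, let $K$ be its field of fractions, and let $E=V(t)$, a free $\Lambda$--module of rank $d$. We write $E_A$ for $E\otimes_\Lambda A$. The modules $E_K$ and $E^*_K$ are generic.

\begin{lemma}\label{basiclem}
\mbox{}
\begin{enumerate}
\item If $W$ is an $n$--solution for $S$, then $\rho$ extends over $\pi_1(W)$. An extension of $\rho$ over $\pi_1(M(S))$ is unique.
\item Let $(Y,Y')$ be a finite CW pair with a homomorphism $\pi_1(Y)\to\Gamma$, and suppose that $H_j(Y,Y';\zz/3)=0$. With generic coefficients, the chain complex of $(Y,Y')$ is homotopy equivalent to a finite free complex with no term in degree $j$.
\item Let $B$ be a finite dimensional representation of $F/F^{(n+1)}$ over a field, on which some element of $F^{(n)}$ acts as a scalar other than $1$. Then $H_0(\Sigma;B)=0$, $\dim H^1(\Sigma;B)=(m-1)\dim B$, and the restriction $H^1(\Sigma;B)\to\Hom(F^{(n+1)},B)$ is injective.
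\end{enumerate}
\end{lemma}

Part (3) applies to $U(\chi)$ whenever $\chi_1\ne1$ and $U$ is a summand of $V$, $V\otimes V$, or the dual of one of these. For $n=0$ the required element is $x_1$.

\begin{theorem}\label{solthm}
\mbox{}
\begin{enumerate}
\item If $S$ has an $n.5$--solution, then $\dim_K H_2(M(S);E_K)\ge(m-1)d$.
\item Let $W$ be an $(n+1)$--solution. With generic coefficients, the inclusion $\Sigma\to W$ induces isomorphisms on $H_1$ and $H^1$, and $H_2(W)$ is the direct sum of the $2r$ copies of the coefficient module carried by the $L_i$ and the $D_i$.
\end{enumerate}
\end{theorem}

Lemma~\ref{basiclem}~(2) is a form of the usual argument for prime power covers; compare~\cite{CasGor, Cha}. Theorem~\ref{solthm} is modeled on the rank arguments in~\cite{COT, Har}. Both are proved in Section~\ref{proofsection}.

\section{Twists and $Y$--surgeries}

By {\it threading} a graph we mean moving it by an isotopy of $D^2\times I$ that may pass it through the strands of the trivial string link. In this way a graph can be given any homotopy class in $\Sigma\times I$ without changing its isotopy class in $D^2\times I$.

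Let $\alpha\subset\Sigma\times I$ be a curve that represents an element of $F^{(n+1)}$ and is unknotted in $D^2\times I$. Surgery on $\alpha$ with coefficient $1/k$ produces a string link $S(\alpha,k)$, which we call a {\it twist}. We call $\alpha$ {\it good} if it bounds an embedded surface in $\Sigma\times I$ whose fundamental group maps into $F^{(n)}$. Every element of $F^{(n+1)}$ is represented by a good curve: write it as a product of commutators of elements of $F^{(n)}$, and thread the bands of a standard surface with unknotted boundary.

A {\it $Y$--surgery}~\cite{Mat, GGP} replaces a genus three handlebody $H$ by another one, $H'$, where $H\cup-H'$ is the genus three Heegaard splitting of the 3--torus $T^3$. Equivalently, it is zero framed surgery on six curves in $H$. Three of them are Borromean rings in the 0--handle. The other three are the {\it leaves}; the $i$th leaf runs once over the $i$th 1--handle and links the $i$th ring once. The leaves form a basis of $H_1(T^3)$.

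Given $a_1,a_2,a_3\in F^{(n+1)}$, start with a trivial $Y$--surgery in a ball, whose leaves bound disjoint standard surfaces, each pierced once by its own ring. Thread these surfaces as above, so that the leaves become good curves representing the $a_i$. The surgery does not change $D^2\times I$, so it produces a string link $Y(a_1,a_2,a_3)$.

The homomorphism $\rho$ extends over the exteriors of twists and of $Y$--surgeries, trivially on the pieces that are glued in, and it restricts to $\rho$ at both ends.

\begin{lemma}\label{exlem}
If $\alpha$ is good and $k>0$ is even, then $S(\alpha,k)\in\calf^m_n$. Each $Y(a_1,a_2,a_3)$ lies in $\calf^m_{n.5}$.
\end{lemma}

\begin{proof}
For the twist, attach 2--handles to $\Sigma\times D^2$ along $\alpha$, with framing $0$, and along a meridian of $\alpha$, with framing $-k$. The boundary is $M(S(\alpha,k))$. The surface bounded by $\alpha$ caps off to a surface $D$ of square zero. The second handle gives a sphere of square $-k$ that meets $D$ once. Form $L$ from this sphere and $k/2$ parallel copies of $D$ by resolving their intersections. Then $L$ has square zero and meets $D$ once. The image of $\pi_1(L)$ is generated by conjugates of the image of $\pi_1(D)$, so we have an $n$--solution.

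For the $Y$--surgery, attach 2--handles along the six curves. Capping off the surfaces bounded by the leaves gives $D_1,D_2,D_3$. The Borromean rings have vanishing linking numbers, so they bound disjoint surfaces in a 4--ball, which we place deeper in $\Sigma\times D^2$ than the $D_i$. These cap off to $L_1,L_2,L_3$, whose fundamental groups map trivially. This is an $n.5$--solution.
\end{proof}

\subsection*{The homology of a twist}

For $a\in F^{(n+1)}$, let $\iota_a\colon E\to H_1(\Sigma;E)$ send a vector to the loop $a$ with that coefficient. Let $\pi_a\colon H_1(\Sigma;E)\to E$ be intersection with $a$. Both maps are additive in $a$, and for $g\in F$ we have
$$\iota_{gag^{-1}}=\iota_a\, g^{-1},\qquad \pi_{gag^{-1}}=g\,\pi_a .$$

Let $\alpha$ represent $a$, and let $Y$ be its exterior in $\Sigma\times I$. The meridian and longitude of $\alpha$ give maps $\mu,\lambda\colon E\to H_1(Y;E)$. The two ends give maps $i_0,i_1\colon H_1(\Sigma;E)\to H_1(Y;E)$. The map $\mu$ is injective, and its image is complementary to that of $i_0$ and to that of $i_1$. With a suitable sign convention for $\pi_a$,
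$$i_1=i_0+\mu\pi_a,\qquad \lambda=i_0\iota_a+\mu\ell_0=i_1\iota_a+\mu\ell_1 .$$
Here $\ell_0,\ell_1\in\End_\Lambda(E)$ are the equivariant self-linking numbers of $\alpha$ measured from the two ends, and $\ell_1=\ell_0-\pi_a\iota_a$.

The surgery kills $\mu+k\lambda$. Hence $H_*(X(S(\alpha,k)),\Sigma_i;E)$ is the homology of the complex
\begin{equation}\label{relcx}
1+k\ell_i\colon E\longrightarrow E,
\end{equation}
placed in degrees two and one.

Let $S$ be any product of twists and their inverses. By Lemma~\ref{basiclem}~(2), both ends of $X(S)$ induce isomorphisms $i_0,i_1$ on homology with coefficients in $E_K$. Put
$$\gamma(S)=i_0^{-1}i_1\in\GL(H_1(\Sigma;E_K)).$$
Then $\gamma(ST)=\gamma(S)\gamma(T)$ and $\gamma(S^{-1})=\gamma(S)^{-1}$. The relations above give
\begin{equation}\label{twistform}
\gamma(S(\alpha,k))=1-k\,\iota_a(1+k\ell_0)^{-1}\pi_a .
\end{equation}

\begin{lemma}\label{spanlem}
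The maps $\iota_a\pi_a$, for $a\in F^{(n+1)}$, span $\End_K(H_1(\Sigma;E_K))$.
\end{lemma}

\begin{proof}
By additivity, the span contains $\iota_a\,g\,\pi_b+\iota_b\,g^{-1}\pi_a$ for all $a,b\in F^{(n+1)}$ and $g\in F$. Replacing $g$ by $x_1^qg$ multiplies the two terms by $t_1^q$ and $t_1^{-q}$. So the span contains $\iota_a\,g\,\pi_b$. Since $V$ is irreducible, it contains $\iota_a\,\phi\,\pi_b$ for every $\phi\in\End_K(E_K)$.

By Lemma~\ref{basiclem}~(3), applied to $E_K^*$, the images of the $\iota_a$ span $H_1(\Sigma;E_K)$. The corresponding statement holds for $E_K^*$ as well. The intersection pairing of $\Sigma$ is nonsingular, because $\partial\Sigma$ is acyclic with these coefficients. So the $\pi_b$ have no common kernel, and the lemma follows.
\end{proof}

For part (2) of Theorem~\ref{mainthm} we need a twist whose two ends differ at some prime of $\Lambda$. A {\it coset} will mean a translate of a one dimensional subtorus of $(\cc^*)^2$.

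\begin{theorem}\label{conjthm}
There are a twist $C$ and a prime $f\in\Lambda$, whose zero set is not a coset, with the following property. For the localization $R=\Lambda_{(f)}$, we have $H_*(X(C),\Sigma_1;E_R)=0$, while $H_*(X(C),\Sigma_0;E_R)$ is $R/f$, concentrated in degree one.
\end{theorem}

The proof is in Section~\ref{proofsection}.

\section{Proof of Theorem~\ref{mainthm}: Integer steps}

Let $S$ be a product of twists and their inverses. The curves $\partial\Sigma$ are acyclic with coefficients in $E_K$, so the Mayer--Vietoris sequence identifies $H_2(M(S);E_K)$ with the kernel of $\gamma(S)-1$. The space $H_1(\Sigma;E_K)$ has dimension $(m-1)d$. Theorem~\ref{solthm}~(1) now shows that
$$S\in\calf^m_{n.5}\quad\text{implies}\quad\gamma(S)=1.$$

Let $G$ be the group generated by the $\gamma(S(\alpha,k))$, with $\alpha$ good and $k>0$ even. Let $\overline G$ be its Zariski closure. For fixed $\alpha$, formula~\eqref{twistform} defines a rational curve with parameter $k$. Infinitely many values of $k$ give points of $G$, so the curve lies in $\overline G$. It passes through the identity at $k=0$, with tangent vector $-\iota_a\pi_a$. By Lemma~\ref{spanlem}, $\overline G$ is the full general linear group.

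If $(m,n)\ne(2,0)$, then $(m-1)d\ge2$, so $G$ has no solvable subgroup of finite index. By a theorem of Tits~\cite{Tit}, a linear group in characteristic zero with this property contains a nonabelian free group. Choose products $S$ and $T$ of the given twists and their inverses so that $\gamma(S)$ and $\gamma(T)$ freely generate a free group. By Lemma~\ref{exlem}, $S$ and $T$ lie in $\calf^m_n$. No nontrivial reduced word in them lies in $\calf^m_{n.5}$. This proves part (1). \qed

\section{Proof of Theorem~\ref{mainthm}: Half steps}\label{halfsection}

Take $C$, $f$ and $R$ from Theorem~\ref{conjthm}. Write $X=X(C)$ and $\kk=R/f$. Let $Z$ be the zero set of $f$. Since $Z$ is not a coset, $t_1$ is not constant on $Z$, and $\partial\Sigma$ is acyclic with coefficients in $E_R$ or $E_R^*$. By Lemma~\ref{basiclem}~(3) and Nakayama's lemma, $H_0$ vanishes with these coefficients for every connected space containing $\Sigma$. For such a space, $H^1(\,\cdot\,;E_R^*\otimes J)=\Hom_R(H_1(\,\cdot\,;E_R),J)$ for every $R$--module $J$.

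By Theorem~\ref{conjthm}, $H_1(X;E_R)=H_1(\Sigma_1;E_R)$, and $H_1(\Sigma_0;E_R)$ is a submodule with quotient $\kk$. The quotient map is a nonzero class
$$u\in H^1(\Sigma_1;E_R^*\otimes\kk).$$
By Poincar\'e duality, the conclusion of Theorem~\ref{conjthm} also holds with $E_R$ replaced by $E_R^*$ and with $\Sigma_0$ and $\Sigma_1$ exchanged. Every construction below therefore has a dual version.

\subsection*{The generators}

Take a second pair of variables $t'=(t_1',t_2')$, and let $f'=f(t')$. Let $\calr$ be the localization of $\cc[t^{\pm1},t'^{\pm1}]$ at the prime ideal $(f,f')$. It is a regular local ring with parameters $f$ and $f'$, and its residue field $\kappa$ is the function field of $Z\times Z$. There are two embeddings of $R$ in $\calr$, given by $t$ and $t'$, and so two embeddings of $\kk$ in $\kappa$. Unprimed objects will be extended along the first, and primed objects along the second.

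The set $Z\cdot Z$ is dense in $(\cc^*)^2$. Otherwise all the translates $zZ$, for $z\in Z$, would coincide, and $Z$ would be a coset. Hence the $\calr$--module $B=(V\otimes V)(tt')$ is generic. There is an invariant pairing
$$\langle\ ,\ ,\ \rangle\colon V^*(t^{-1})\otimes V^*(t'^{-1})\otimes B\longrightarrow\calr .$$
By Lemma~\ref{basiclem}~(2), $H^1(X;B)\cong H^1(\Sigma_1;B)$.

\begin{lemma}\label{taulem}
There are $w\in H^1(X;B)$ and $a_1,a_2,a_3\in F^{(n+1)}$, regarded as loops in $\Sigma_1$, such that
$$\tau=\sum_{\sigma}\sgn(\sigma)\,\bigl\langle u(a_{\sigma(1)}),\,u'(a_{\sigma(2)}),\,w(a_{\sigma(3)})\bigr\rangle$$
is nonzero in $\kappa$. The sum is over the permutations of $\{1,2,3\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basiclem}~(3) there is an $a\in F^{(n+1)}$ with $u(a)\ne0$. Put $a_1=a_2=a$. The same lemma shows that each irreducible summand of $B\otimes\kappa$ carries a class that is nonzero on $F^{(n+1)}$. The values of this class span a subrepresentation, and hence the whole summand. Since $F$ is free, such classes lift to $B$. So we can choose $w$ and $a_3$ for which the term with $\sigma=1$ is nonzero.

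Now conjugate $a_1$ by $x_1^{qi}$ and $a_2$ by $x_1^{qj}$. The element $x_1^q$ acts on the three coefficient modules by the scalars $t_1^{-q}$, $t_1'^{-q}$ and $(t_1t_1')^q$, which are distinct in $\kappa$. The six terms are therefore multiplied by six distinct characters of $(i,j)\in\zz^2$. Distinct characters are linearly independent, so $\tau\ne0$ for some $(i,j)$.
\end{proof}

Put $S_1=Y(a_1,a_2,a_3)$. Let $S_0$ be the $Y$--surgery provided by the dual version of Lemma~\ref{taulem}, in which the loops lie in $\Sigma_0$. By Lemma~\ref{exlem} and normality, $S_0$ and $CS_1C^{-1}$ lie in $\calf^m_{n.5}$. We will show that they freely generate a free group modulo $\calf^m_{n+1}$.

A nontrivial normal subgroup of a free group of rank two contains a cyclically reduced word involving both generators. So it suffices to derive a contradiction from the assumption that
$$S=\prod_{j=1}^{p}S_0^{c_j}\,C\,S_1^{b_j}\,C^{-1}$$
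has an $(n+1)$--solution $W$, where $p\ge1$ and all the $b_j$ and $c_j$ are nonzero.

\subsection*{Removing the $Y$--surgeries}

Let $N=M((CC^{-1})^p)$. It is a cyclic union of $2p$ copies of $X$ with alternating orientations, meeting along $p$ copies of $\Sigma_0$ and $p$ copies of $\Sigma_1$. The manifold $M(S)$ is obtained from $N$ by $Y$--surgeries in collars of these surfaces.

For each $Y$--surgery, glue a copy of $T^3\times I$ to $W$ along the handlebody $H'\subset\partial W$. The coefficient system is trivial on $H'$, and we extend it trivially. The boundary of the resulting manifold $W'$ consists of $N$ and one copy of $T^3$ for each $Y$--surgery.

Both $H_1(H)\to H_1(T^3)$ and $H_1(H')\to H_1(T^3)$ are isomorphisms. So Theorem~\ref{solthm}~(2) holds for $W'$, except that $H_2(W')$ has additional summands carried by the copies of $T^3$. Also, a class in $H^1(W')$ is determined on each $T^3$ by its values on the three leaves, which lie in $N$.

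By the Mayer--Vietoris sequence, $H_1(N;E_R)$ is obtained from $p$ copies of the free module $H_1(\Sigma_1;E_R)$ by identifying their submodules $H_1(\Sigma_0;E_R)$. Its torsion submodule $\calt$ is therefore $\{y\in\kk^p\mid\sum y_j=0\}$, which has dimension $p-1$ over $\kk$. The same holds for the torsion submodule $\calt^*$ of $H_1(N;E_R^*)$. Put
$$P=\ker\bigl(H_1(N;E_R)\to H_1(W';E_R)\bigr),$$
and define $P^*$ in the same way using $E_R^*$. Over $K$, the homology $H_1(\Sigma_0)$ maps onto $H_1(N)$ by Lemma~\ref{basiclem}~(2), and injects into $H_1(W')$. Hence $P\subset\calt$ and $P^*\subset\calt^*$.

\subsection*{An upper bound}

We claim that
\begin{equation}\label{upper}
\dim_\kk P+\dim_\kk P^*\le p-1 .
\end{equation}
Since $R$ is a principal ideal domain, the linking pairing $\calt\times\calt^*\to K/R$ is nonsingular. It is enough to show that it vanishes on $P\times P^*$. The argument is the one used for Blanchfield pairings in~\cite{COT}.

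Let $z$ and $z^*$ be disjoint cycles representing elements of $P$ and $P^*$. They bound 2--chains $\zeta$ and $\zeta^*$ in $W'$ with coefficients in $E_R$ and $E_R^*$. After adding to $\zeta$ cycles carried by the $L_i$ and $D_i$, we may assume that it has zero intersection with every class carried by these surfaces. The cycle $z$ also bounds a chain $\eta$ in $N$ with coefficients in $E_K$.

The class of $\zeta-\eta$ in $H_2(W';E_K)$ is orthogonal to the $L_i$ and $D_i$, so it is carried by the copies of $T^3$. These miss $\zeta^*$. Thus $\eta\cdot z^*=\pm\,\zeta\cdot\zeta^*$, which lies in $R$. This proves~\eqref{upper}.

\subsection*{A lower bound}

Let $\calx$ be the union of $p$ copies of $X$ along $\Sigma_0$. Folding $N$ along its copies of $\Sigma_1$ gives a map $N\to\calx$ that sends the fundamental cycle to zero. It induces a homomorphism
$$H_1(N;E_R)\longrightarrow H_1(\calx,\Sigma_0;E_R)=\kk^p .$$
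Each covector $\xi=(\xi_1,\dots,\xi_p)$ thus defines a class $u_\xi\in H^1(N;E_R^*\otimes\kk)$. This class is pulled back from $\calx$. It vanishes on the copies of $\Sigma_0$, and restricts to $\xi_ju$ on the $j$th copy of $\Sigma_1$. Let $\Xi$ be the space of covectors $\xi$ for which $u_\xi$ vanishes on $P$. Then $\dim\Xi\ge p-\dim P$.

Take $\xi,\theta\in\Xi$. Identify $\kk$ with $f^{-1}R/R\subset K/R$. The module $K/R$ is injective, so $u_\xi$ and $u_\theta$ extend to homomorphisms $H_1(W';E_R)\to K/R$. For some $e$, both extensions take values in $f^{-e}R/R$. In other words, $f^{e-1}u_\xi$ and $f^{e-1}u_\theta$ extend over $W'$ as classes with coefficients in $E_R^*\otimes R/f^e$.

Next, pull $w$ back to $N$ by the folding map $N\to\calx\to X$. This class also extends over $W'$. Indeed, its restriction to a copy of $\Sigma_0$ extends by Theorem~\ref{solthm}~(2), and $H^1(N,\Sigma_0;B)=0$ by Lemma~\ref{basiclem}~(2).

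Form the cup product of the extensions of $f^{e-1}u_\xi$, $f'^{\,e-1}u'_\theta$ and $w$. It lies in $H^3(W';\calr/(f^e,f'^e))$, so it vanishes on $[\partial W']$. Multiplication by $(ff')^{e-1}$ embeds $\kappa$ in $\calr/(f^e,f'^e)$, because $f,f'$ is a regular sequence. Therefore
$$(u_\xi\cup u'_\theta\cup w)[\partial W']=0\quad\text{in }\kappa .$$

We evaluate the left side on each component. The manifold $N$ contributes zero, since all three classes come from $\calx$. The tori arising from $S_0$ contribute zero, since $u_\xi$ vanishes on their leaves. Each of the $|b_j|$ tori arising from $S_1^{b_j}$ contributes $\pm\xi_j\theta'_j\tau$, with a sign that is reversed on passing from $S_1$ to $S_1^{-1}$. Since $\tau\ne0$, we obtain
$$\sum_{j=1}^p b_j\,\xi_j\,\theta_j'=0\qquad\text{for all }\xi,\theta\in\Xi .$$

The two embeddings of $\kk$ turn $\Xi$ into two subspaces of $\kappa^p$, each of dimension $\dim_\kk\Xi$. We have shown that they are orthogonal for the diagonal form with entries $b_j$, which is nonsingular. Hence $\dim\Xi\le p/2$, and so $\dim P\ge p/2$.

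The dual argument, which folds $N$ along the copies of $\Sigma_0$ and uses $S_0$ and the $c_j$, gives $\dim P^*\ge p/2$. Together these contradict~\eqref{upper}. This proves part (2). \qed

\section{Proof of Theorem~\ref{mainthm}: Two strands}

Let $m=2$, let $S\in\calf^2_0$, and let $T$ be any string link. We construct a $0.5$--solution for the commutator of $S$ and $T$. In this section, twisted homology has coefficients in $A=\zz[H_1(\Sigma)]=\zz[t_1^{\pm1},t_2^{\pm1}]$, with its usual involution and sesquilinear pairings.

A $0$--solution for $S$ is a spin cobordism, relative to the boundary, from $\Sigma\times I$ to $X(S)$. Both ends induce isomorphisms on integral first homology. By surgery on null-homologous circles, with framings that preserve the spin structure, we can trade all its 1--handles and 3--handles for 2--handles; compare~\cite{CGO}. So $X(S)$ is obtained from $\Sigma\times I$ by surgery on a framed link $J=J_1\cup\dots\cup J_r$. The components of $J$ are null-homologous, and its linking matrix $\Omega$ is even and unimodular.

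The boundary of $X(T)\times I$ contains $\Sigma_0\times I$ and $\Sigma_1\times I$, with opposite orientations. Attach 2--handles along a copy of $J$ in each, and call the result $W$. Its boundary is $M(STS^{-1}T^{-1})$, and its intersection form is $\Omega\oplus-\Omega$. Also $H_1(\partial W)\cong H_1(W)\cong\zz^2$, and $W$ is spin.

The module $H_1(\Sigma;A)$ is free on one generator $y$, and $y\cdot y\ne0$ because the intersection pairing is nonsingular over the field of fractions. Let $y_0$ and $y_1$ be the copies of $y$ in $\Sigma_0$ and $\Sigma_1$. Since $H_1(X(T),\Sigma_0;\zz)=0$, Nakayama's lemma gives $\Delta_1\in A$ of augmentation one that annihilates $H_1(X(T),\Sigma_0;A)$. So there are $\Delta_0\in A$ and a 2--chain $\zeta$ in $X(T)$ with
$$\partial\zeta=\Delta_1y_1-\Delta_0y_0 .$$
A cycle that bounds in $X(T)$ has zero self-intersection in $\partial X(T)$. Thus $\Delta_0\overline{\Delta}_0=\Delta_1\overline{\Delta}_1$, and in particular $\Delta_0$ has augmentation $\pm1$.

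Write $[J_j]=v_jy$ with $v_j\in A$. Use the core of the $j$th handle attached along $\Sigma_i\times I$, together with a chain in $\Sigma_i\times I$, to form a chain $\eta_{ij}$ with boundary $v_jy_i\times\{0\}$. Then
$$z_j=\Delta_1\eta_{1j}-\Delta_0\eta_{0j}-v_j\,\zeta\times\{0\}$$
is a cycle. It is homologous to the cycle built in the same way from $y_i\times\{1\}$ and $\zeta\times\{1\}$.

Compute $z_j\cdot z_k$ using the first representative for $z_j$ and the second for $z_k$. The copies of $\zeta$ do not meet, so all intersections occur near $\Sigma_0\times I$ and $\Sigma_1\times I$. The configurations there are identical, with opposite orientations. Hence $z_j\cdot z_k$ is a multiple of $\Delta_1\overline\Delta_1-\Delta_0\overline\Delta_0$, and is zero.

Represent the $z_j$ by connected immersed surfaces that lift to the $\zz^2$--cover. The group $\zz^2$ has no elements of order two. So, after adding cusps, all intersections and self-intersections occur in pairs with opposite signs and equal group elements. Removing these pairs by tubing gives disjoint embedded surfaces $L_j$ with trivial normal bundles, whose fundamental groups map into $\pi_1(W)^{(1)}$.

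In $H_2(W;\zz)$, the $L_j$ span the diagonal or the antidiagonal of $\Omega\oplus-\Omega$. This form is even and unimodular, so the $L_j$ extend to a hyperbolic basis. Represent the remaining basis elements by surfaces $D_j$, and remove all excess intersections by adding tubes to the $D_j$. This makes $W$ a $0.5$--solution, and proves part (3). \qed

\section{Proofs of Lemma~\ref{basiclem} and Theorems~\ref{solthm} and~\ref{conjthm}}\label{proofsection}

\begin{proof}[Proof of Lemma~\ref{basiclem}]
(1) The $x_i$ generate $H_1(M(S))$, so they generate every nilpotent quotient of $\pi_1(M(S))$. Applying this to a pair of extensions, viewed as a map to $\Gamma\times\Gamma$, proves uniqueness.

The map to $\zz^2$ extends because $H_1(W)$ is free on the $x_i$. For the map to $Q$ we use induction on $|Q|$. Let $A\subset Q$ be central of order three, and suppose that the map to $Q/A$ has been extended. The obstruction to lifting it to $Q$ lies in $H^2(W;A)=\Hom(H_2(W),A)$. The fundamental group of each $L_i$ and $D_i$ maps into $(Q/A)^{(n)}$. The preimage of this subgroup in $Q$ is $Q^{(n)}A$, which is abelian. Since the first homology of a surface is free abelian, the map lifts over each surface, and the obstruction vanishes. Multiplying a lift by an element of $\Hom(H_1(W),A)$ gives it the required values on the $x_i$.

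(2) A finite free complex over a local ring is homotopy equivalent to one whose differentials vanish over the residue field. So it is enough to show that $H_j$ vanishes over the residue field, and we may assume that this field is $K$. Every irreducible representation of $Q$ is a summand of $\cc[Q]$, so we may also take $U=\cc[Q]$.

The chain complex is then defined over $\zz[t_1^{\pm1},t_2^{\pm1}]$. Setting $t_1=t_2=1$ and reducing modulo three gives the complex with coefficients in $(\zz/3)[Q]$. This module has a filtration with trivial quotients, so its $H_j$ vanishes. The ranks of the differentials over $K$ are at least their ranks after specialization. Hence $H_j$ vanishes over $K$.

(3) Let $g_0\in F^{(n)}$ act as the scalar $\omega\ne1$. Then $H_0$ and $H^0$ vanish, and the Euler characteristic gives the dimension of $H^1$. Let $c$ be a cocycle that vanishes on $F^{(n+1)}$. After adding a coboundary we may assume that $c(g_0)=0$. For $g\in F^{(n)}$, the equation $c(gg_0)=c(g_0g)$ gives $(1-\omega)c(g)=0$. So $c$ vanishes on $F^{(n)}$. For any $g\in F$ we then have $0=c(gg_0g^{-1})=(1-\omega)c(g)$, so $c=0$.
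\end{proof}

\begin{proof}[Proof of Theorem~\ref{solthm}]
By Lemma~\ref{basiclem}, $\rho$ extends over $W$. With generic coefficients $U(\chi)$, the complex of $(W,\Sigma)$ is equivalent to a free module concentrated in degree two. The Euler characteristic shows that its rank is $2r\dim U$. Also $H_3(W)=0$ and $H_2(W)$ injects into $H_2(W,\Sigma)$.

(1) Let $\delta$ and $\delta^*$ be the dimensions of the kernel of $H_1(\Sigma)\to H_1(W)$, with coefficients in $E_K$ and $E_K^*$. Then
$$\dim H_2(W;E_K)=2rd-\delta,\qquad\dim H_1(W;E_K^*)=(m-1)d-\delta^*,$$
and similarly with the two modules exchanged.

The coefficients are trivial on each $L_i$, and $H_3(W,\bigcup L_i;\zz/3)=0$. By Lemma~\ref{basiclem}~(2), the $L_i$ carry subspaces of dimension $rd$ in $H_2(W;E_K)$ and in $H_2(W;E_K^*)$. These subspaces are orthogonal, so the intersection pairing has rank at most $(rd-\delta)+(rd-\delta^*)$. Its rank equals $2rd-\delta-b$, where $b$ is the dimension of the image of $H_2(M(S);E_K)$ in $H_2(W;E_K)$. Thus $b\ge\delta^*$.

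The kernel of $H_2(M(S);E_K)\to H_2(W;E_K)$ is $H_3(W,\partial W;E_K)$, which is dual to $H_1(W;E_K^*)$. So $\dim H_2(M(S);E_K)=b+(m-1)d-\delta^*\ge(m-1)d$.

(2) Now the coefficients are trivial on all the $L_i$ and $D_i$. These surfaces carry $2r\dim U$ classes, whose intersection matrix with the corresponding classes for the dual module is invertible. Over the residue field they are therefore independent in $H_2(W)\subset H_2(W,\Sigma)$. By Nakayama's lemma they form a basis of $H_2(W,\Sigma)$. Hence $H_2(W)\to H_2(W,\Sigma)$ is an isomorphism, and so is $H_1(\Sigma)\to H_1(W)$.

The same holds for the dual module. Evaluating on the surface classes then shows that $H^2(W,\Sigma)\to H^2(W)$ is injective. Since $H^1(W,\Sigma)=0$, the restriction $H^1(W)\to H^1(\Sigma)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conjthm}]
By Lemma~\ref{spanlem} there is an $a\in F^{(n+1)}$ for which $\iota_a\pi_a$, and hence $\pi_a\iota_a$, has nonzero trace. For any curve $\alpha$ representing $a$, the matrices $\ell_0$ and $\ell_1$ then have different traces.

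We modify $\alpha$ by the move used in Levine's realization of Alexander polynomials~\cite{Lev}. Join two oppositely oriented meridians of $\alpha$ by a band, so that the resulting curve $c$ forms an unlink with $\alpha$ in $D^2\times I$. Thread the band along $g\in F$. The curve $c$ bounds a disk in $\Sigma\times I$, so $\pm1$ surgery on $c$ does not change $\Sigma\times I$. It replaces $\alpha$ by a homotopic curve that is still unknotted in $D^2\times I$. The equivariant linking number of $c$ with $\alpha$ is $1-g$, up to a unit. So the move adds $\pm(g+g^{-1}-2)$ to both $\ell_0$ and $\ell_1$, with either sign available.

Comparing the elements $g+g^{-1}-2$ for $g$, $x_1^qg$ and $x_1^{2q}g$ shows that their span over $K$ contains every $g$. It is therefore all of $\End_K(E_K)$. The integer combinations of a spanning set are Zariski dense. So we can arrange that $\ell_0$ has $d$ distinct eigenvalues in an algebraic closure of $K$.

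Let $e$ bound the absolute values of the exponents of $t_1$ and $t_2$ in the entries of $\ell_0$. Choose a multiple $\nu$ of $q$ with $\nu>2e$. Using $g=x_1^\nu$ and $g=x_2^\nu$, add to both matrices the scalar
$$\phi=(t_1^\nu+t_1^{-\nu}-2)+2(t_2^\nu+t_2^{-\nu}-2).$$
The eigenvalues of $\ell_0$ remain distinct. For the new matrices, put $\Phi_i(s,t)=\det(s+\ell_i)$.

We claim that there is no $s\in\cc$ for which $\Phi_0(s,\cdot)$ vanishes on a coset. Parametrize a coset by $t=(z_1y^i,z_2y^j)$, with $i,j$ coprime, and let $l=\max(|i|,|j|)$. On the coset, $\phi$ has a nonzero term of degree $\nu l$ or $-\nu l$ in $y$. This is clear if $|i|\ne|j|$. If $|i|=|j|$, the two coefficients have the form $\beta_1+2\beta_2$ and $\beta_1^{-1}+2\beta_2^{-1}$, which cannot both vanish. The entries of the old matrix $\ell_0$ have exponents of absolute value at most $2el<\nu l$. So $\Phi_0(s,\cdot)$ has a nonzero term of degree $\pm d\nu l$, and the claim follows.

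The polynomials $\Phi_0$ and $\Phi_1$ are monic of degree $d$ in $s$. They are different, because the traces differ, and $\Phi_0$ is squarefree. Hence $\Phi_0$ has a monic irreducible factor $\Psi\in\Lambda[s]$ that divides neither $\Phi_0/\Psi$ nor $\Phi_1$. By the claim, $\Psi$ is not independent of $t$. So for all but finitely many $s\in\cc$, the specialization $\Psi(s,\cdot)$ is a nonunit of $\Lambda$ that is coprime to the specializations of $\Phi_0/\Psi$ and $\Phi_1$. By generic smoothness it is also squarefree, again for all but finitely many $s$.

Choose such a value of the form $s=1/k$, and let $f$ be a prime factor of $\Psi(1/k,\cdot)$. By the claim, the zero set of $f$ is not a coset. The prime $f$ divides $\det(1+k\ell_0)$ exactly once and does not divide $\det(1+k\ell_1)$. By~\eqref{relcx}, the twist $C=S(\alpha,k)$ has the required homology.
\end{proof}

\section{Lattices}

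We end with an informal description of Section~\ref{halfsection}; nothing above depends on it. The two ends of $X(C)$ give two $R$--lattices in the same vector space over $K$. They are adjacent vertices of the Bruhat--Tits building at $f$. The manifold $N$ traces a closed path that runs back and forth along this edge, and the $Y$--surgeries are placed at its vertices.

The evident slice disks for $(CC^{-1})^p$ fold this path onto a tree. Two $Y$--surgeries can cancel only if their vertices are identified, and for a cyclically reduced word some vertex is identified with no other. A solution need not come from a folding. The two bounds on $P$ and $P^*$ replace the count of vertices in the tree by a count of dimensions that is valid for every solution.

Our examples are detected by the homology that $\Sigma$ itself carries. We do not address the corresponding question for the filtration of the group of boundary string links considered in~\cite{Har}.

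\end{document}
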